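# Tight distance bounds for weak consistent digital segments in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of digital segments joins every two points of $\mathbb Z^d$ by a grid path, so that every subpath is again a digital segment. Its error is the largest Hausdorff distance between a path and the corresponding Euclidean segment, in a domain of size $N$. The classical $\Omega(\log N)$ lower bound in the plane assumes that every path can be prolonged. For rays from a fixed origin this assumption is essential: Chiu, Korman, Suderland and Tokuyama showed that *weak* systems, which may have dead ends, achieve constant error.

We determine the optimal error of weak systems of segments. It is $\Theta(\log N)$ in every fixed dimension $d\ge2$. The lower bound needs neither prolongation nor monotonicity, so it also applies to shortest paths under arbitrary edge lengths. It rests on a trade-off between the error and the information that a vertex of a path reveals about the direction of the path. The upper bound is an explicit construction that adds one coordinate at a time.

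## 1 Introduction

Two Euclidean segments that share two points also share everything between them. Rounding segments to a grid destroys this property, and with it the usual behavior of notions such as convexity and visibility. Consistent digital segments restore it by choosing all grid paths together, subject to a short list of axioms. The price is that the paths must move away from the segments they represent.

It is natural to ask which axioms are responsible for that price. For rays in the plane, the error drops from logarithmic to constant if we give up either prolongation or monotonicity. This suggests that a mild relaxation might also give segments of constant error. We show that it does not. We also show that, once prolongation is given up, logarithmic error is achievable in every dimension.

### Preliminaries

A *path system* on $\mathbb Z^d$ assigns to each ordered pair of points $p,q$ a path $dig(p,q)$ from $p$ to $q$ without repeated vertices.

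**Definition 1.** A path system is a set of *consistent digital segments* (CDS) if it satisfies the following axioms.

- **(S1) Grid path.** Consecutive vertices are at $L_1$ distance one.
- **(S2) Symmetry.** $dig(q,p)$ is the reversal of $dig(p,q)$.
- **(S3) Subsegment.** If $v$ lies on $dig(p,q)$, then $dig(p,v)$ is the initial part of $dig(p,q)$ ending at $v$.
- **(S4) Prolongation.** Every $dig(p,q)$ is a proper initial part of some $dig(p,v)$.
- **(S5) Monotonicity.** If $p_i=q_i$, then the $i$-th coordinate is constant on $dig(p,q)$.

It is a *weak CDS* if it satisfies (S1), (S2), (S3) and (S5).

Axioms (S2) and (S3) together imply the following property.

- **(C)** If $u$ precedes $v$ on $dig(p,q)$, then the part of this path from $u$ to $v$ is $dig(u,v)$.

Let $H$ denote the Hausdorff distance in the $L_\infty$ norm. The *error* of a path system is the maximum of $H(dig(p,q),\overline{pq})$ over all $p,q$ in the $L_1$ ball of radius $N$ about the origin. If only paths from the origin are defined, one speaks of *consistent digital rays* (CDR) and of *weak CDRs*. The rays form a tree, and a vertex at which (S4) fails is an *inner leaf*, or dead end.

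### Previous Work

Luby [10] introduced the axiomatic approach. His paper contains an $O(\log N)$ upper bound in the plane and a matching lower bound due to Håstad. Chun, Korman, Nöllenburg and Tokuyama [5] found these bounds independently for rays, and Christ, Pálvölgyi and Stojaković [4] gave planar CDSs with $O(\log N)$ error. The lower bound turns a tree of rays into a sequence of numbers and applies Schmidt's discrepancy theorem [11]. This step uses both (S4) and (S5).

For rays, neither axiom can be spared. Chun et al. [5] obtained constant error without (S5). Chiu, Korman, Suderland and Tokuyama [3] obtained a planar weak CDR with error $5/2$, and Gibson-Lopez and Zamarripa [7] found the optimal constant.

One motivation for this paper is the lower bound method of [3]. There, inner leaves become negative points in a two-colored discrepancy problem. It follows that a planar weak CDR with $\kappa$ inner leaves has error
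$$\Omega\!\left(\frac{N\log N}{N+\kappa}\right).\tag{1}$$
A packing argument then limits $\kappa$ when the weak CDR is a planar section of a higher-dimensional CDR. For a weak CDS, however, $\kappa$ can have order $N^2$, and (1) gives nothing.

Less has been published on segments in higher dimensions. Chiu and Korman [2] showed that the natural extension of the construction of [4] has linear error whenever it yields a CDS. To our knowledge, the published bounds for weak CDSs were a constant from below, and from above $O(\log N)$ in the plane and the trivial $O(N)$ for $d\ge3$.

### Results and paper organization

We close these gaps in every dimension. The lower bound resembles that of [3]: both prove a discrepancy bound that degrades with the loss caused by dead ends, and then limit that loss by packing. One difference lies in how the loss is measured.

**i.** In Section 2 we map a path system into a random error function. Its oscillation grows from one scale to the next by an amount that reflects how much a subpath leaves undetermined about the slope.

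**ii.** In Section 3 we prove the counterpart of (1). The number of inner leaves is replaced by the information that one vertex gives about the digits of the slope at a given scale.

**iii.** In Section 4 a packing argument bounds this information over all scales together. This gives the lower bound.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $d\ge2$, and consider a path system on $\mathbb Z^d$ that satisfies (C) and whose consecutive vertices are at $L_\infty$ distance one. Then its error is at least $c\log N$ for all $N\ge N_0(d)$.*

The theorem covers weak CDSs, systems that omit (S5), and systems with diagonal steps. It also covers shortest paths.

**Corollary 3.** *Take any connected graph on $\mathbb Z^d$, $d\ge 2$, whose edges join points at $L_\infty$ distance one. Give its edges lengths bounded below by a positive constant. For $N\ge N_0(d)$, some shortest path between two points $p,q$ of $L_1$ norm at most $N$ is at Hausdorff distance at least $c\log N$ from $\overline{pq}$.*

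Burago and Ivanov [1] constructed such a graph on $\mathbb Z^2$ whose distances are Euclidean up to an additive constant. Thus the lengths of shortest paths can be approximated with bounded error, but their shapes cannot.

**iv.** In Section 5 we give the matching construction.

**Theorem 4.** *For every $d$ there is a weak CDS on $\mathbb Z^d$ such that, for all $p,q$,*
$$H(dig(p,q),\overline{pq})=O_d\big(\log(\|p-q\|_1+2)\big).$$

Hence the optimal error of a weak CDS is $\Theta(\log N)$ in every fixed dimension $d\ge2$.

Several ingredients come from elsewhere. Comparing oscillations on nested intervals goes back to Schmidt [11] and to Tijdeman and Wagner [13]. The midpoint inequality (3) below appears in this form in Wei's work on Tusnády's problem [15]. Finding good scales from a bounded supply of information is in the spirit of Tao's entropy decrement argument [12]. Selecting steps by a low-discrepancy order is the idea of [4, 10].

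## 2 Mapping a path system into a random error function

Throughout Sections 2–4, fix a path system as in Theorem 2, and let $E$ be its error for a given large $N$. Put
$$r=d-1,\qquad F=2E+1.$$
Let $n$ be the largest even integer with $2dn\le N$. We may assume that $F\le n$, since otherwise the theorem is immediate.

### 2.1 A random segment

Choose three independent random variables:

- an intercept $B$, uniform on $\{0,\dots,n-1\}^r$;
- a slope $S$, uniform on $[0,1)^r$;
- a time $T$, uniform on $\{0,\dots,n/2-1\}$.

Consider the path from $(0,B)$ to $(n,B+\lfloor nS\rfloor)$, where rounding is coordinatewise. Both endpoints have $L_1$ norm at most $N$.

For $t=0,\dots,n$, let $(t,X_t)$ be the first vertex of this path whose first coordinate is $t$. The first coordinate changes by at most one per step, so these vertices exist and occur in increasing order of $t$. Define the *error function*
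$$D(t)=X_t-B-tS\in\mathbb R^r .$$

**Lemma 5.** *We have $\|D(t)\|_\infty\le F$ for all $t$. Moreover, if $t_1\le t\le t_2$, then $X_t$ is determined by $X_{t_1}$ and $X_{t_2}$.*

*Proof.* Put $\sigma=\lfloor nS\rfloor/n\in[0,1)^r$. The vertex $(t,X_t)$ is within distance $E$ of some point $(t',B+t'\sigma)$. Hence $\|X_t-B-t\sigma\|_\infty\le2E$. Replacing $\sigma$ by $S$ adds at most $t/n\le1$.

By (C), the part of the path from $(t_1,X_{t_1})$ to $(t_2,X_{t_2})$ is determined by these two vertices. Its first vertex with first coordinate $t$ is $(t,X_t)$. ∎

### 2.2 Growth of the oscillation

Let $K=\lfloor\log_3(n/2)\rfloor$. For $0\le k<K$ put
$$W_k=(T,\,X_T,\,X_{T+3^{k+1}}),\qquad G_k=3^k\,\inf_a\ \mathbb E\,\|S-a(W_k)\|_1,$$
where $a$ ranges over all functions with values in $\mathbb R^r$. Thus $G_k$ measures, at scale $3^k$, how badly the slope can be estimated from a subpath.

**Lemma 6.** $\displaystyle\sum_{k=0}^{K-1}G_k\le3rF$.

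*Proof.* For a real function $f$ on a finite set $J$, write
$$\operatorname{osc}_Jf=\max_Jf-\min_Jf,\qquad \operatorname{mid}_Jf=\tfrac12\Big(\max_Jf+\min_Jf\Big).$$
All intervals below are intervals of integers. Let $D_i$ be the $i$-th coordinate of $D$. For $0\le k\le K$ define
$$Z_k=\mathbb E\sum_{i=1}^r\operatorname{osc}_{[T,\,T+3^k]}D_i .\tag{2}$$
By Lemma 5, we have $0\le Z_k\le2rF$.

Fix $k<K$ and put $m=3^k$. Consider the intervals
$$J=[T,T+3m],\qquad J_1=[T,T+m],\qquad J_2=[T+2m,T+3m].$$
The oscillation of $f$ on $J$ is at least $\max_{J_2}f-\min_{J_1}f$, and at least $\max_{J_1}f-\min_{J_2}f$. Taking the larger of the two gives
$$\operatorname{osc}_Jf\ \ge\ \tfrac12\big(\operatorname{osc}_{J_1}f+\operatorname{osc}_{J_2}f\big)+\big|\operatorname{mid}_{J_2}f-\operatorname{mid}_{J_1}f\big|.\tag{3}$$

We apply this with $f=D_i$. The intercept cancels in the last term, which therefore equals $|g_i(S_i)|$, where
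$$g_i(s)=\operatorname{mid}_{t\in J_2}(X_{t,i}-ts)-\operatorname{mid}_{t\in J_1}(X_{t,i}-ts).$$
By Lemma 5, the continuous function $g_i:\mathbb R\to\mathbb R$ is determined by $W_k$.

Increase $s$ by $\delta>0$. The first term of $g_i$ decreases by at least $(T+2m)\delta$, and the second by at most $(T+m)\delta$. So $g_i$ decreases by at least $m\delta$. It follows that $g_i$ has a zero $a_i(W_k)$, and that
$$|g_i(S_i)|\ge m\,|S_i-a_i(W_k)|.$$

Summing (3) over $i$ and taking expectations, we obtain
$$Z_{k+1}\ge\tfrac12(Z_k+Z_k')+G_k,$$
where $Z_k'$ is (2) with $T$ replaced by $T+2m$. The distributions of $T$ and $T+2m$ have total variation distance $4m/n$. Hence $Z_k'\ge Z_k-8rFm/n$, and
$$G_k\le Z_{k+1}-Z_k+4rF\,3^k/n .$$
Finally, $\sum_{k<K}3^k\le n/4$. Summing over $k$ gives $\sum_kG_k\le Z_K+rF\le3rF$. ∎

## 3 Discrepancy in the presence of dead ends

It remains to show that $G_k$ is bounded below at most scales. We first describe the obstacle informally.

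From a given vertex, consistency allows only $O(m^r)$ subpaths of length about $m$. If that vertex served all slopes equally, a typical subpath would leave an uncertainty of order $1/m$ in the slope. With dead ends, however, long paths of a given slope may avoid most vertices. The vertex itself then says something about the slope. We now quantify this loss.

We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information, both in natural logarithms, and use only their basic properties [6]. For $j\ge0$ let
$$S^{(j)}=\lfloor3^jS\rfloor,\qquad U=(T,X_T),\qquad \varphi(j)=\mathsf I(S^{(j)};U).$$
Since $S^{(j)}$ is a function of $S^{(j+1)}$, the function $\varphi$ is nondecreasing. Put
$$L=\max\{6,\lceil\log_3F\rceil\}.$$
For $L\le k<K$, define the *loss at scale $k$* as
$$\lambda_k=\varphi(k+L)-\varphi(k-L).$$

**Lemma 7.** *For $L\le k<K$,*
$$G_k\ \ge\ \frac r2\left(\frac{e^{-\lambda_k/r}}{8e}-3^{1-L}\right).$$
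*In particular, if $\lambda_k\le r$, then $G_k\ge r/160$.*

*Proof.* Write $Y=S^{(k+L)}$, $V=S^{(k-L)}$ and $X'=X_{T+3^{k+1}}$, so that $W_k=(U,X')$. We bound $\mathsf H(Y\mid W_k)$ from both sides.

*Lower bound.* We have
$$\mathsf H(Y\mid W_k)\ \ge\ \mathsf H(Y\mid U,V,X')\ \ge\ \mathsf H(Y\mid U,V)-\mathsf H(X'\mid U,V).$$
Given $V$, the variable $Y$ is uniform on $3^{2Lr}$ values. The chain rule gives $\mathsf I(Y;U\mid V)=\lambda_k$. Therefore
$$\mathsf H(Y\mid U,V)=2Lr\ln3-\lambda_k .$$

Next,
$$X'=X_T+3^{k+1}S+D(T+3^{k+1})-D(T).$$
Given $V$, each coordinate of $S$ lies in a known interval of length $3^{L-k}$. So, given $U$ and $V$, each coordinate of $X'$ lies in a known interval of length $3^{L+1}+4F\le7\cdot3^L$. Such an interval contains at most $8\cdot3^L$ integers. Hence $\mathsf H(X'\mid U,V)\le r\ln(8\cdot3^L)$, and
$$\mathsf H(Y\mid W_k)\ \ge\ r\ln(3^L/8)-\lambda_k.\tag{4}$$

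*Upper bound.* Fix a function $a$, and put
$$g=3^k\,\mathbb E\|S-a(W_k)\|_1,\qquad A=3^{k+L}a(W_k),\qquad\beta=1+3^Lg/r .$$
Rounding changes each coordinate by at most one, so $\mathbb E\|Y-A\|_1\le3^Lg+r=r\beta$.

The sum of a nonnegative unimodal function over the integers is at most its maximum plus its integral. Thus, for every value of $A$,
$$\sum_{y\in\mathbb Z^r}e^{-\|y-A\|_1/\beta}\le(1+2\beta)^r .$$
Compare the conditional distribution of $Y$ given $W_k$ with the distribution proportional to these weights. Nonnegativity of relative entropy gives
$$\mathsf H(Y\mid W_k)\ \le\ r\ln(1+2\beta)+\frac{\mathbb E\|Y-A\|_1}{\beta}\ \le\ r\ln\!\big(e(3+2\cdot3^Lg/r)\big).\tag{5}$$

Combining (4) and (5) and solving for $g$ proves the first claim. The second follows from $L\ge6$ and
$$\frac12\left(\frac1{8e^2}-\frac1{243}\right)>\frac1{160}.\qquad∎$$

## 4 Lower bound for path systems in any dimension

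The loss may be large at a particular scale. The next lemma shows that all scales draw on one small supply. The reason is that a tube of width $F$ has few vertices in each cross section.

**Lemma 8.** $\displaystyle\sum_{k=L}^{K-1}\lambda_k\le2Lr\ln(12F)$.

*Proof.* Fix $t<n/2$. By Lemma 5, each coordinate of $X_t$ lies in $[-F,\,3n/2+F-1]$. Since $F\le n$, this gives $\mathsf H(X_t)\le r\ln(4n)$.

Given $X_t$ and $S$, the same lemma leaves at most $2F+1\le3F$ values for each coordinate of $B$. As $B$ is independent of $S$,
$$\mathsf H(X_t\mid S)\ \ge\ \mathsf H(B\mid S)-\mathsf H(B\mid X_t,S)\ \ge\ r\ln n-r\ln(3F).$$
Hence $\mathsf I(S;X_t)\le r\ln(12F)$.

Since $T$ is independent of $(B,S)$, the quantity $\mathsf I(S;U)$ is the average of $\mathsf I(S;X_t)$ over $t<n/2$. Therefore $0\le\varphi(j)\le r\ln(12F)$ for all $j$. Each increment $\varphi(j)-\varphi(j-1)$ is nonnegative and contributes to at most $2L$ of the numbers $\lambda_k$. The claim follows. ∎

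This is where segments differ from rays. For rays the intercept is fixed, so a vertex at distance $t$ reveals about $r\ln t$ units of information on the slope. No bound like Lemma 8 is then available.

**Proof of Theorem 2.** By Lemma 8, at most $2L\ln(12F)$ indices $k$ have $\lambda_k>r$. Every other index with $L\le k<K$ has $G_k\ge r/160$, by Lemma 7. Lemma 6 now gives
$$\frac r{160}\big(K-L-2L\ln(12F)\big)\le3rF,$$
that is,
$$K\le480F+L+2L\ln(12F).$$
Since $F\ge1$ and $L=O(\log(2F))$, the right-hand side is at most an absolute constant times $F$. We have $K=\log_3N-O(\log d)$ and $F=2E+1$. Hence $E\ge c\log N$ once $N$ is large in terms of $d$. ∎

**Proof of Corollary 3.** Number the edges of the graph, and give edge number $k$ the secondary length $2^{-k}$. Any two points are joined by a finite, nonzero number of shortest paths, and these have distinct secondary lengths. Let $dig(p,q)$ be the one with the smallest secondary length.

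This system satisfies (C). Indeed, if the part from $u$ to $v$ differed from $dig(u,v)$, substituting $dig(u,v)$ would give a shortest path with smaller secondary length. Theorem 2 applies. ∎

## 5 A construction of a weak CDS with logarithmic error

We proceed by induction on $d$. Given a digital segment in $\mathbb Z^d$, we decide where to insert the steps of a new coordinate. We do this by minimizing a sum of local costs, which makes consistency automatic.

The costs pair the new steps with old ones. If the new coordinate has few steps, an order on the old edges selects their positions. If it has many steps, an order on the new levels selects the positions of the old edges.

Both orders come from one sequence. For $j\in\mathbb Z$, let $\theta(j)$ be the fractional part of $j(\sqrt5-1)/2$. These numbers are distinct, and we use the following classical estimate.

**Fact 9** ([9, Chapter 2, Theorem 3.4]). *For every set $J$ of consecutive integers and every $\tau\in[0,1]$,*
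$$\#\{j\in J:\theta(j)<\tau\}=\tau|J|+O(\log(|J|+2)),$$
*with an absolute implied constant.*

The cited theorem treats initial intervals $J$. Shifting $J$ rotates $[0,\tau)$ into a union of at most two intervals, which gives the form above.

### 5.1 Lifting a path

For $d=1$, let $dig(p,q)$ be the unique path from $p$ to $q$. Suppose that the system has been defined on $\mathbb Z^d$.

Call a directed edge of $\mathbb Z^d$ *marked* if the coordinate sum of its first endpoint is even. Marked and unmarked edges alternate along every grid path.

Suppose that an edge $e$ is parallel to axis $i$, and that its endpoints have $i$-th coordinates $j$ and $j+1$, in either order. Its *block* is the pair $(i,\lfloor j/2\rfloor)$, and its *rank* is
$$\rho(e)=i+\theta(\lfloor j/2\rfloor).$$
Edges in different blocks have different ranks.

Now let $(p,a)$ and $(q,b)$ be points of $\mathbb Z^d\times\mathbb Z$ with $a\le b$. We call the last coordinate the *level*. Let $e_1,\dots,e_\ell$ be the directed edges of $dig(p,q)$, in order. A *lift* is a nondecreasing function
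$$h:\{1,\dots,\ell\}\to\{a,\dots,b\}.$$
It describes the path from $(p,a)$ to $(q,b)$ that traverses each $e_t$ at level $h(t)$ and otherwise moves upward.

The cost of a lift is $\sum_t\operatorname{cost}(e_t,h(t))$. Costs are vectors in $\mathbb R^4$, compared lexicographically:
$$
\operatorname{cost}(e,y)=
\begin{cases}
(1,0,0,0)&\text{if $y$ is odd},\\
(0,0,0,0)&\text{if } y\equiv0\pmod4,\\
(0,1,0,0)&\text{if $y\equiv2\pmod4$ and $e$ is unmarked},\\
\big(0,0,-1,\ \rho(e)+\theta(\tfrac{y-2}4)\big)&\text{if $y\equiv2\pmod4$ and $e$ is marked}.
\end{cases}
$$
We call the levels $y\equiv2\pmod4$ *active*.

If $h$ and $h'$ are lifts, so are their pointwise minimum and maximum. The costs of these two add up to the same total as the costs of $h$ and $h'$. Consequently, among the lifts of minimum cost there is a pointwise smallest one. This is a standard lattice argument; see Topkis [14].

We define $dig((p,a),(q,b))$ as the path of this lift. For $a>b$, we define it as the reversal of $dig((q,b),(p,a))$.

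### 5.2 Consistency

**Lemma 10.** *In every dimension the construction is a weak CDS, and each of its paths is monotone in every coordinate.*

*Proof.* We use induction on $d$. A lift of a monotone grid path is a monotone grid path, which gives (S1) and (S5).

Axiom (S2) holds by definition when $a\ne b$. When $a=b$ there is only one lift, and (S2) is inherited from $\mathbb Z^d$.

We now prove (C), which implies (S3). By (S2) we may assume that $a\le b$. Let $(u,a')$ precede $(v,b')$ on $dig((p,a),(q,b))$. By induction, the part of the path between them is a lift $h'$ of $dig(u,v)$ with levels in $[a',b']$.

Earlier edges lie at levels at most $a'$, and later edges at levels at least $b'$. So replacing $h'$ by any other lift of $dig(u,v)$ with levels in $[a',b']$ gives a lift of $dig(p,q)$. Hence $h'$ has minimum cost, and it is pointwise smallest among the lifts of that cost. It therefore describes $dig((u,a'),(v,b'))$. ∎

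A monotone path contains at most two edges of each block. The next lemma lets us count marked edges by counting blocks.

**Lemma 11.** *If a digital segment contains two edges of the same block, then exactly one of them is marked.*

*Proof.* Since marks alternate, it suffices to show that an even number of edges lie between the two. This is clear for $d=1$, and the property is preserved by reversal.

Consider a digital segment in $\mathbb Z^{d+1}$ with $a\le b$. If $a=b$, the claim is inherited from $\mathbb Z^d$.

If $a<b$, then $[a,b]$ contains an even level. The first component of the cost therefore forces all values of $h$ to be even. Thus an even number of vertical edges is inserted between any two horizontal edges, which proves the claim for the blocks of the first $d$ axes. The two vertical edges of a block meet at an odd level. No horizontal edge uses that level, so they are consecutive. ∎

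In particular, the marked edges of a digital segment have distinct ranks.

### 5.3 Bounding the error

**Lemma 12.** *Let $n=\|q-p\|_1\ge1$, and let $v$ be the vertex of $dig(p,q)$ reached after $s$ edges. Then*
$$\Big\|v-p-\frac sn(q-p)\Big\|_\infty=O_d(\log(n+2)).$$

*Proof.* The claim is trivial for $d=1$ and is preserved by reversal. Assume it in $\mathbb Z^d$, and consider the segment from $(p,a)$ to $(q,b)$ with $a\le b$. Put
$$\ell=\|q-p\|_1,\qquad w=b-a,\qquad n=\ell+w,\qquad\Lambda=\log(n+2).$$
All implied constants depend only on $d$.

Describe a vertex of the path by the numbers $t$ of horizontal edges and $z$ of vertical edges that precede it. We will prove that every vertex satisfies
$$|tw-z\ell|=O(n\Lambda).\tag{6}$$

This suffices. With $s=t+z$, equation (6) gives
$$t-\frac{s\ell}n=-\Big(z-\frac{sw}n\Big)=\frac{tw-z\ell}n=O(\Lambda),$$
which handles the last coordinate. If $\ell=0$, there is nothing more to prove. Otherwise, by induction, the other coordinates equal $p+\frac t\ell(q-p)+O(\Lambda)$. Since $\|q-p\|_\infty\le\ell$, this is $p+\frac sn(q-p)+O(\Lambda)$.

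*Removing the ends.* If $w\le2$, then (6) is immediate. Otherwise $[a,b]$ contains a multiple of $4$, and the constant lift at that level has cost zero. So the first two components of the optimal cost vanish. This means that odd levels carry no horizontal edges, and active levels carry only marked edges.

Edges at the same level are consecutive in $dig(p,q)$, and marks alternate. Hence each active level carries at most one edge.

It follows that at most four edges precede the first vertex whose level is a multiple of $4$, and at most four edges follow the last such vertex. The vertices of these two end pieces satisfy $|tw-z\ell|=O(n)$.

Deleting the end pieces changes each of $t,z,\ell,w$ by $O(1)$, and thus changes $tw-z\ell$ by $O(n)$. By (C), what remains is again a digital segment. We may therefore assume that $a$ and $b$ are multiples of $4$. We may also assume that $\ell>0$, since otherwise (6) is trivial.

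*The optimal matching.* Let $R=w/4$ be the number of active levels in $[a,b]$, and let $M$ be the number of marked edges of $dig(p,q)$. The optimal lift matches some marked edges to active levels, one to one and in order.

Conversely, any set of marked edges can be matched in order to any equally large set of active levels, by a lift whose first two cost components vanish. Place the edges before the first matched edge at level $a$. Place every other unmatched edge two levels above the matched edge that most recently precedes it.

The third cost component therefore forces exactly $\min(R,M)$ matched pairs. The fourth forces these pairs to use the marked edges of smallest rank, and the active levels $y$ with the smallest values of $\theta((y-2)/4)$.

For a vertex $(t,z)$, let $\mu$ be the number of matched edges that precede it. Up to an error of one, $\mu$ is also the number of matched levels below $a+z$. We count $\mu$ in both ways.

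**Case $R\le M$.** All active levels are matched, so $\mu=z/4+O(1)$. The matched edges are the marked edges of rank less than $m+\tau$, for some $m\in\{1,\dots,d\}$ and $\tau\in[0,1]$.

Let $\ell_i=|q_i-p_i|$, and let $t_i$ be the number of edges parallel to axis $i$ among $e_1,\dots,e_t$. By induction,
$$t_i=\ell_it/\ell+O(\Lambda).$$
Apart from at most two of them, these $t_i$ edges form consecutive complete blocks. By Lemma 11, each complete block contains exactly one marked edge. Fact 9 gives
$$\mu=\sum_{i<m}\frac{t_i}2+\tau\,\frac{t_m}2+O(\Lambda)=\alpha t+O(\Lambda),
\qquad\text{where }\ \alpha=\frac{\ell_1+\dots+\ell_{m-1}+\tau\ell_m}{2\ell}.$$
So $z=4\alpha t+O(\Lambda)$ at every vertex. At the last vertex this reads $w=4\alpha\ell+O(\Lambda)$. The two relations imply (6).

**Case $R>M$.** All marked edges are matched, so $\mu=t/2+O(1)$. The matched levels are the active levels $y$ with $\theta((y-2)/4)<\tau$, for some $\tau\in[0,1]$.

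Fact 9 gives $\mu=\tau z/4+O(\Lambda)$. So $t=\tau z/2+O(\Lambda)$ at every vertex, and in particular $\ell=\tau w/2+O(\Lambda)$. Again (6) follows. ∎

**Proof of Theorem 4.** By Lemma 10, the construction is a weak CDS. By Lemma 12, the vertex reached after $s$ edges is within $O_d(\log(n+2))$ of the point $p+\frac sn(q-p)$. Every point of $\overline{pq}$ is within distance one of such a point, for some $s\in\{0,\dots,n\}$. This bounds the Hausdorff distance in both directions. ∎

## 6 Final remarks

For rays, prolongation and monotonicity each make the difference between logarithmic and constant error. For segments, the logarithm is already forced by the requirement that two points determine the path between them. A single source can use dead ends at every scale to keep its rays straight. When all sources share the same subpaths, Lemma 8 shows that the resulting loss is significant at only $O(\log^2 F)$ scales.

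Our construction does have dead ends. In the plane, for example, neither $dig((0,0),(2,1))$ nor $dig((0,0),(1,2))$ passes through $(1,1)$. So Theorem 4 does not settle the higher-dimensional problem studied in [2], in which (S4) is required. It does show that any superlogarithmic lower bound for that problem must use prolongation.

We have not optimized the constants. The constant in Theorem 2 is independent of $d$, whereas the one in Theorem 4 grows with each added coordinate. It would be interesting to know whether the optimal error must grow with the dimension. It would also be interesting to know whether, in the plane, dead ends can reduce the coefficient of $\log N$.
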